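\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Quasiconformal harmonic surfaces]{A short proof of the Lipschitz
estimate for quasiconformal harmonic mappings onto $\mathscr C^{1,\mu}$
surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalaj proved that a quasiconformal harmonic mapping of the unit disk onto a
$\mathscr C^{1,\mu}$ surface with $\mathscr C^{1,\mu}$ boundary is Lipschitz,
with an explicit constant if the mapping is normalized. We derive the Lipschitz
property from the sub-mean value inequality for one explicit function. No
preliminary H\"older estimate, iteration or approximation of the surface is
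needed. One more integral inequality gives a constant smaller than Kalaj's.
Only the regularity of the boundary curve is used, so branch points and
self-intersections are allowed. This yields an explicit gradient bound for
branched minimal disks.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $\mathbf U\subset\mathbf C$ be the unit disk and $\mathbf T$ the unit
circle. For a smooth mapping $u$ of a plane domain into $\mathbf R^n$,
$n\ge2$, with Jacobian matrix $\nabla u$, put
\[
|\nabla u|=\max_{|h|=1}|\nabla u\,h|,\qquad
l(\nabla u)=\min_{|h|=1}|\nabla u\,h|,\qquad
E(u)=|u_x|^2+|u_y|^2 .
\]
Then $E(u)=|\nabla u|^2+l(\nabla u)^2$, and the Jacobian is
$J_u=|\nabla u|\,l(\nabla u)$.

\subsection{Curves and surfaces}
Throughout, $0<\mu\le1$ and $\gamma\subset\mathbf R^n$ is a
$\mathscr C^{1,\mu}$ Jordan curve of length $|\gamma|$. We write
$g:\mathbf R\to\gamma$ for a periodic arc-length parametrization and
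$d_\gamma$ for the distance along $\gamma$. We fix finite constants
$C_\gamma$ and $\lambda$ such that
\[
|g'(t)-g'(t')|\le C_\gamma|t-t'|^\mu,\qquad
d_\gamma(p,p')\le\lambda|p-p'|
\]
for all $t,t'\in\mathbf R$ and $p,p'\in\gamma$. By a well-known observation of
Gromov (see \cite{KS}),
\begin{equation}\label{gromov}
\lambda\ge\pi/2>3/2 .
\end{equation}
Indeed, the path $g(t+|\gamma|/2)-g(t)$, $0\le t\le|\gamma|/2$, has length at
most $|\gamma|$. It joins two opposite points while staying at distance at
least $|\gamma|/(2\lambda)$ from the origin, so its length is at least
$\pi|\gamma|/(2\lambda)$.

A disk-type $\mathscr C^{1,\mu}$ surface with $\mathscr C^{1,\mu}$ boundary
$\gamma$ is a set $\mathcal M=\tau(\mathbf U)$, where
$\tau:\overline{\mathbf U}\to\mathbf R^n$ is a $\mathscr C^{1,\mu}$ embedding
and $\tau(\mathbf T)=\gamma$.

\subsection{Harmonic mappings}
A mapping is \emph{harmonic} if its coordinates are. The Poisson integral
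\[
P[\phi](z)=\frac1{2\pi}\int_{\mathbf T}
\frac{1-|z|^2}{|\zeta-z|^2}\,\phi(\zeta)\,|d\zeta|,\qquad z\in\mathbf U,
\]
is the mean of $\phi$ with respect to harmonic measure at $z$. If $\phi$ is
continuous on $\overline{\mathbf U}$ and subharmonic in $\mathbf U$, then
$\phi\le P[\phi]$, with equality for harmonic $\phi$.

\subsection{Quasiconformal mappings}
Let $K\ge1$. We call a harmonic mapping $u$ \emph{$K$-quasiregular} if
$E(u)\le(K+1/K)J_u$ or, equivalently, if
\begin{equation}\label{qr}
|\nabla u|\le K\,l(\nabla u).
\end{equation}
It is \emph{$K$-quasiconformal} if it is also a homeomorphism onto its image.

Suppose that $u$ is continuous on $\overline{\mathbf U}$, and put
$F=u|_{\mathbf T}$. We call $u$ \emph{normalized} if $F$ runs monotonically
once around $\gamma$ and takes each of the three arcs between the cube roots of
unity to an arc of length $|\gamma|/3$.

A quasiconformal mapping $u$ of $\mathbf U$ onto a surface $\mathcal M$ as
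above extends continuously to $\overline{\mathbf U}$, and
$F:\mathbf T\to\gamma$ is a homeomorphism. To see this, note that $\tau$ is
bi-Lipschitz, so $\tau^{-1}\circ u$ is, up to a reflection, a quasiconformal
self-mapping of $\mathbf U$. Every such mapping extends to a homeomorphism of
$\overline{\mathbf U}$ \cite[Chapter~I, \S8]{LV}. This classical extension
property is also taken for granted in \cite{K}. We make no other use of
$\mathcal M$.

\subsection{Background and statement of the main result}
Boundary regularity of conformal mappings onto $\mathscr C^{1,\mu}$ domains
goes back to Kellogg; for minimal surfaces see Nitsche \cite{N} and Lesley
\cite{Le}. Martio \cite{M} began the study of quasiconformal harmonic mappings.
Their Lipschitz continuity was proved by Pavlovi\'c \cite{P} for self-mappings
of the disk, and by Kalaj \cite{K08} for $\mathscr C^{1,\mu}$ Jordan domains.
Later work covers domains in space \cite{GK,GK26} and Dini-smooth domains
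\cite{K15,KZ}. For surfaces, the main result of \cite{K} is the following.

\begin{theoremA}[Kalaj]
Let $u$ be a $K$-quasiconformal harmonic mapping of $\mathbf U$ onto a
$\mathscr C^{1,\mu}$ surface $\mathcal M\subset\mathbf R^n$ with
$\mathscr C^{1,\mu}$ boundary $\gamma$. Then $|\nabla u|\le L$ and
$|u(z_1)-u(z_2)|\le KL|z_1-z_2|$ in $\mathbf U$ for some $L<\infty$. For
normalized $u$, one can take $L$ depending only on $K$ and $\gamma$, with
\begin{equation}\label{old}
L\le 8\left(KC_\gamma\frac{\pi(2-\alpha)}{2\mu\alpha}\right)^{\frac{2-\alpha}{\mu\alpha}}
\left\{4(1+2\lambda)|\gamma|\sqrt{\frac{\pi K}{\log4}}\right\}^{\frac2\alpha}.
\end{equation}
Here $\alpha=8\Upsilon/(\pi K(1+2\lambda)^2)$, and $\Upsilon\in[1,\pi]$ is an
isoperimetric constant of $\mathcal M$.
\end{theoremA}

The proof in \cite{K} has three parts. The first is a H\"older estimate of Mori
type, obtained from the isoperimetric inequality. The second is an integral
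bound for the boundary Jacobian of a mapping already known to be Lipschitz. The
third removes that assumption by exhausting $\mathcal M$, using a conformal
parametrization that is $\mathscr C^{1,\mu}$ up to the boundary.

For domains in $\mathbf R^n$, Gjokaj and Kalaj \cite{GK,GK26} have a more
direct argument, which is the closest to ours. They start from a H\"older
estimate for quasiconformal mappings. They improve its exponent for the
component of the mapping normal to the boundary, transfer the gain to the whole
mapping, and iterate.

We keep their idea of controlling $\nabla u$ by the normal component, which is
also familiar from minimal surface theory \cite{N}. We replace both the H\"older
estimate and the iteration by one inequality of M.~Riesz type,
Lemma~\ref{riesz}. Its proof is P.~Stein's comparison of Laplacians \cite{S}.
Riesz inequalities for harmonic quasiregular mappings are known; see Liu and
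Zhu \cite{LZ} and Kalaj \cite{K23}. Our contribution is to apply such an
inequality at the point of $\gamma$ nearest to $u(z)$. The part of the curve
near that point is then absorbed, and the rest has harmonic measure $O(1-|z|)$
simply because $u$ is continuous.

\begin{theorem}\label{main}
Let $u:\overline{\mathbf U}\to\mathbf R^n$ be continuous, harmonic and
$K$-quasiregular in $\mathbf U$, and suppose that $u(\mathbf T)\subset\gamma$.
Put $L=\sup_{\mathbf U}|\nabla u|$.
\begin{enumerate}
\item[(a)] $L$ is finite, and hence $|u(z_1)-u(z_2)|\le L|z_1-z_2|$ on
$\overline{\mathbf U}$.
\item[(b)] If $u$ is normalized, then for every real $N\ge\frac83K\lambda$,
\begin{equation}\label{new}
L\le\left(\frac{2K^2\lambda C_\gamma}{\mu}\right)^{\frac{N-1}{\mu}}
\bigl(22|\gamma|\bigr)^N .
\end{equation}
\end{enumerate}
\end{theorem}

Section~2 contains two lemmas. Part (a) needs only the first, and the second
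serves only to compute the constant. In Section~3 we prove Theorem~\ref{main}
and deduce Theorem~A, including \eqref{old}, by taking $N=2/\alpha$.

\section{Auxiliary results}

In this section $u$ satisfies the hypotheses of Theorem~\ref{main}.

\begin{lemma}\label{riesz}
Let $p,e\in\mathbf R^n$ with $|e|=1$, and let $\Pi$ be the orthogonal
projection onto $e^\perp$. Put $w=u-p$ and $v=\Pi w$. Then for
$z\in\mathbf U$,
\begin{equation}\label{grad}
(1-|z|^2)|\nabla u(z)|\le2K\,P[|v|](z).
\end{equation}
If moreover $v(z)=w(z)$ and $1<q\le2$, then
\begin{equation}\label{stein}
P[|w|^q](z)\le\frac{2K^2}{q-1}\,P[|v|^q](z).
\end{equation}
\end{lemma}

\begin{proof}
At each point of $\mathbf U$, the linear functional
$h\mapsto\langle\nabla u\,h,e\rangle$ vanishes on some unit vector
$h\in\mathbf R^2$. For this vector $\nabla v\,h=\nabla u\,h$, so \eqref{qr}
gives
\begin{equation}\label{normal}
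|\nabla u|\le K|\nabla v|,\qquad\text{and hence}\qquad E(w)\le2K^2E(v).
\end{equation}
Differentiating the Poisson integral at the origin gives
$|\nabla v(0)|\le2P[|v|](0)$. Applied to the composition of $v$ with a disk
automorphism taking $0$ to $z$, this reads
$(1-|z|^2)|\nabla v(z)|\le2P[|v|](z)$. Thus \eqref{grad} holds.

For $\varepsilon>0$ put $V=(|v|^2+\varepsilon)^{1/2}$ and
$W=(|w|^2+\varepsilon)^{1/2}$. Since $v$ is harmonic,
\[
\Delta V^q=qV^{q-2}\left(E(v)-(2-q)
\frac{\langle v,v_x\rangle^2+\langle v,v_y\rangle^2}{V^2}\right)
\ge q(q-1)V^{q-2}E(v).
\]
The same formula for $w$ gives $\Delta W^q\le qW^{q-2}E(w)$. Also
$W^{q-2}\le V^{q-2}$, because $V\le W$ and $q\le2$. By \eqref{normal}, the
function
\[
\frac{2K^2}{q-1}\,V^q-W^q
\]
is therefore subharmonic. It is positive at $z$, where $V=W$, so its Poisson
integral is positive at $z$. Letting $\varepsilon\to0$ gives \eqref{stein}.
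\end{proof}

In the next lemma the chord-arc condition compares a boundary arc with a
crosscut, as it does in \cite[Lemma~3.1]{K}. We estimate the crosscut directly
by the Poisson formula, in the spirit of the Fej\'er--Riesz inequality, so that
areas play no role.

\begin{lemma}\label{moment}
Suppose that $u$ is normalized and Lipschitz, and let $N\ge\frac83K\lambda$.
Then for $\zeta\in\mathbf T$ and $0\le\rho<1$,
\[
P\bigl[d_\gamma(F,F(\zeta))^N\bigr](\rho\zeta)
\le(1-\rho^2)\bigl(22|\gamma|\bigr)^N .
\]
\end{lemma}

\begin{proof}
On the closed upper half-plane put
$f(\xi)=u\bigl(\zeta\frac{i-\xi}{i+\xi}\bigr)$, and let $f'$ be the derivative
along $\mathbf R$. Then $|f'(t)|\le C/(1+t^2)$ a.e.\ for some $C$, and
$\int_{\mathbf R}|f'|=|\gamma|$. Let $b=\pm1/N$. By \eqref{gromov} we have
$|b|\le1/4$, so
\[
I(b):=\int_{\mathbf R}|t|^b|f'(t)|\,dt<\infty .
\]
We first bound $I(-1/N)$. The Poisson formula for the half-plane is
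\[
f(re^{i\varphi})=\frac1\pi\int_{\mathbf R}
\frac{\sin\varphi}{|t-e^{i\varphi}|^2}\,f(rt)\,dt,\qquad r>0,\quad 0<\varphi<\pi .
\]
Since $tf'(t)$ is bounded, we may differentiate in $r$ under the integral sign.
By \eqref{qr}, $|f_\varphi|\le Kr|f_r|$. Integrating in $\varphi$ gives
\begin{equation}\label{cross}
|f(r)-f(-r)|\le K\int_{\mathbf R}k(|t|/r)\,|f'(t)|\,dt,
\end{equation}
where
\[
k(x)=\frac1\pi\int_0^\pi\frac{x\sin\varphi\,d\varphi}{|x-e^{i\varphi}|^2}
=\frac1\pi\log\left|\frac{1+x}{1-x}\right| .
\]
Using $k(1/x)=k(x)$ and the power series of $k$ on $(0,1)$, we find
\begin{equation}\label{mellin}
\int_0^\infty k(x)\,x^{-b-1}dx=\frac4\pi\sum_{j=1,3,5,\dots}\frac1{j^2-b^2}
\le\frac{\pi}{2(1-b^2)}\le\frac{8\pi}{15}.
\end{equation}

Choose $R>0$ with $\int_{-R}^R|f'|=|\gamma|/2$. Since $F$ is monotone,
$d_\gamma(f(r),f(-r))$ equals $\int_{|t|<r}|f'|$ for $r\le R$, and
$\int_{|t|>r}|f'|$ for $r\ge R$. By Fubini's theorem, the chord-arc condition,
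\eqref{cross} and \eqref{mellin},
\begin{align*}
I(b)-R^b|\gamma|&\le\int_{\mathbf R}\bigl||t|^b-R^b\bigr|\,|f'(t)|\,dt
=|b|\int_0^\infty d_\gamma(f(r),f(-r))\,r^{b-1}dr\\
&\le\frac{K\lambda}{N}\cdot\frac{8\pi}{15}\,I(b)\le\frac\pi5\,I(b).
\end{align*}
Thus $I(b)\le R^b|\gamma|/(1-\pi/5)$ for both signs of $b$, and so
\[
I(1/N)\,I(-1/N)\le(1-\pi/5)^{-2}|\gamma|^2\le\tfrac{22}3|\gamma|^2 .
\]
The interval $|t|<1/\sqrt3$ corresponds to an open arc of $\mathbf T$ of length
$2\pi/3$. This arc misses one of the three arcs in the normalization. Hence
$I(1/N)\ge3^{-1/(2N)}|\gamma|/3$, and therefore
\begin{equation}\label{weight}
I(-1/N)^N\le\sqrt3\,\bigl(22|\gamma|\bigr)^N .
\end{equation}

The point $\rho\zeta$ corresponds to $iy$, where
$y=\frac{1-\rho}{1+\rho}\le1-\rho^2$. Let $\omega$ be the harmonic measure of
the half-plane at $iy$. For $t\ne0$ let $\chi_t$ be the indicator function of
the ray $\{x\in\mathbf R:x/t\ge1\}$. Then
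\[
d_\gamma(f(x),f(0))\le\int_{\mathbf R}\chi_t(x)|f'(t)|\,dt,\qquad
\int\chi_t\,d\omega=\frac1\pi\arctan\frac y{|t|}\le\frac{y}{\pi|t|}.
\]
Minkowski's integral inequality in $L^N(\omega)$ gives
\[
\int d_\gamma(f(x),f(0))^N\,d\omega(x)\le\frac y\pi\,I(-1/N)^N .
\]
The lemma now follows from \eqref{weight} and the conformal invariance of
harmonic measure.
\end{proof}

\section{The main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $q=1+\mu$ and $D=2K^2\lambda C_\gamma/\mu$. Fix $z\in\mathbf U$, and let
$p$ be a point of $\gamma$ nearest to $u(z)$. After shifting the parameter,
$p=g(0)$. Then $u(z)-p$ is orthogonal to $e=g'(0)$, so $v(z)=w(z)$ in the
notation of Lemma~\ref{riesz}. Define
\[
s(\zeta)=d_\gamma(F(\zeta),p)\quad(\zeta\in\mathbf T),\qquad
m(a)=P[s^a](z)\quad(a>0).
\]
Since $\Pi(g(\sigma)-p)=\Pi\int_0^\sigma(g'(t)-g'(0))\,dt$ and
$|u(z)-p|\le|u(z)-u(\zeta)|$, we have for $\zeta\in\mathbf T$
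\begin{equation}\label{geom}
|v(\zeta)|\le C_\gamma s(\zeta)^q,\qquad
s(\zeta)\le\lambda|w(\zeta)|\le2\lambda|u(\zeta)-u(z)|.
\end{equation}
Insert these bounds into \eqref{grad} and \eqref{stein}. As $2KC_\gamma\le D$
and $(2K^2/\mu)(\lambda C_\gamma)^q\le D^q$, we obtain
\begin{equation}\label{key}
(1-|z|^2)|\nabla u(z)|\le D\,m(q),\qquad m(q)\le D^q\,m(q^2).
\end{equation}
Both parts of the theorem come from \eqref{key}.

\smallskip
(a) Define $\eta>0$ by $D^q\eta^{q\mu}=1/2$. Since $q^2=q+q\mu$, we have
$D^qs^{q^2}\le s^q/2$ wherever $s\le\eta$. By \eqref{geom} and the uniform
continuity of $u$, there is $\delta>0$, independent of $z$, such that
$|\zeta-z|\ge\delta$ whenever $s(\zeta)>\eta$. Splitting the Poisson integral
accordingly, and using $s\le|\gamma|$, we get
\[
m(q)\le D^qm(q^2)\le\frac12\,m(q)+D^q|\gamma|^{q^2}\,\frac{1-|z|^2}{\delta^2}.
\]
Hence $|\nabla u(z)|\le2D^{q+1}|\gamma|^{q^2}\delta^{-2}$ by \eqref{key}. This
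proves (a).

\smallskip
(b) By \eqref{gromov}, $q<q^2\le4\le N$. H\"older's inequality gives
$m(q^2)\le m(q)^{1-\theta}m(N)^\theta$ with $\theta=q\mu/(N-q)\in(0,1]$. So
\eqref{key} yields $m(q)\le D^{(N-q)/\mu}m(N)$, and then
\[
|\nabla u(z)|\le D^{(N-1)/\mu}\,\frac{m(N)}{1-|z|^2}.
\]
Write $z=|z|\zeta$ with $\zeta\in\mathbf T$. On $\mathbf T$ we have
$s\le d_\gamma(F,F(\zeta))+s(\zeta)$. By part (a), Lemma~\ref{moment} applies,
and \eqref{geom} gives $s(\zeta)\le2\lambda L(1-|z|)$ with $L<\infty$.
Therefore
\[
\left(\frac{m(N)}{1-|z|^2}\right)^{1/N}
\le22|\gamma|+2\lambda L\,(1-|z|)^{1-1/N}.
\]
It follows that
$\limsup_{|z|\to1}|\nabla u(z)|\le D^{(N-1)/\mu}(22|\gamma|)^N$. The function
$|\nabla u|$ is subharmonic, being the norm of a matrix with harmonic entries.
The maximum principle gives \eqref{new}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
As recalled in Section~1.3, $u$ extends continuously to $\overline{\mathbf U}$
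and maps $\mathbf T$ homeomorphically onto $\gamma$. Thus Theorem~\ref{main}
applies. With $N=\frac83K\lambda$ it gives every assertion except \eqref{old}.

To obtain \eqref{old}, for any $0<\Upsilon\le\pi$, take $N=2/\alpha$. Since
$\lambda\ge3/2$,
\[
N\ge K\bigl(\lambda+\tfrac12\bigr)^2
=\tfrac83K\lambda+K\bigl(\lambda-\tfrac32\bigr)\bigl(\lambda-\tfrac16\bigr)
\ge\tfrac83K\lambda\ge4 .
\]
So \eqref{new} holds for this $N$, and its two exponents are exactly those of
\eqref{old}. Its two bases are smaller, because
\[
2K\lambda\le\tfrac34N\le N-1=\frac{2-\alpha}\alpha,\qquad
22<16\sqrt2<4(1+2\lambda)\sqrt{\frac{\pi K}{\log4}} .\qedhere
\]
\end{proof}

The case $K=1$ of Theorem~\ref{main} gives the following bound for minimal
surfaces.

\begin{corollary}
Let $u:\overline{\mathbf U}\to\mathbf R^n$ be a continuous normalized
parametrization, harmonic and isothermal in $\mathbf U$, of a possibly branched
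minimal surface spanning $\gamma$. Then in $\mathbf U$
\[
|u_x|=|u_y|\le
\left(\frac{2\lambda C_\gamma}{\mu}\right)^{\frac{8\lambda-3}{3\mu}}
\bigl(22|\gamma|\bigr)^{\frac{8\lambda}3}.
\]
\end{corollary}

\subsection{Remarks}
With $N=\frac83K\lambda$, the exponents in \eqref{new} grow linearly in the
chord-arc constant $\lambda$. Those in \eqref{old} grow quadratically.

At the end of \cite{K}, Kalaj asks whether the regularity of $\mathcal M$ can
be dropped, keeping only that of the curve $F(\mathbf T)$. Theorem~\ref{main}
shows that it can, for continuous $F$. Part (a) does not even require $F$ to be
monotone. In part (b) it matters that $F$ goes around $\gamma$ only once: the
mappings $z^{3j+1}$, $j\ge1$, fix the cube roots of unity and have no common
Lipschitz constant.

\begin{thebibliography}{99}

\bibitem{GK} A. Gjokaj and D. Kalaj, \emph{Quasiconformal harmonic mappings
between the unit ball and a spatial domain with $C^{1,\alpha}$ boundary},
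arXiv:2005.05667.

\bibitem{GK26} A. Gjokaj and D. Kalaj, \emph{Lipschitz regularity of harmonic
quasiconformal maps between Lyapunov domains in $\mathbb R^n$},
arXiv:2602.05436.

\bibitem{K08} D. Kalaj, \emph{Quasiconformal and harmonic mappings between
Jordan domains}, Math. Z. \textbf{260} (2008), 237--252.

\bibitem{K} D. Kalaj, \emph{Quasiconformal harmonic mappings between
$\mathscr C^{1,\mu}$ Euclidean surfaces}, arXiv:1103.1563.

\bibitem{K15} D. Kalaj, \emph{Quasiconformal harmonic mappings between
Dini-smooth Jordan domains}, Pacific J. Math. \textbf{276} (2015), 213--228.

\bibitem{K23} D. Kalaj, \emph{Riesz and Kolmogorov inequality for harmonic
quasiregular mappings}, arXiv:2310.12643.

\bibitem{KZ} D. Kalaj and D. Zhong, \emph{Local and global invertibility of
pluriharmonic mappings}, arXiv:2608.11948.

\bibitem{KS} R. B. Kusner and J. M. Sullivan, \emph{On distortion and thickness
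of knots}, in: Topology and Geometry in Polymer Science, IMA Vol. Math. Appl.
\textbf{103}, Springer, 1998, 67--78.

\bibitem{LV} O. Lehto and K. I. Virtanen, \emph{Quasiconformal Mappings in the
Plane}, 2nd ed., Springer, 1973.

\bibitem{Le} F. D. Lesley, \emph{Differentiability of minimal surfaces at the
boundary}, Pacific J. Math. \textbf{37} (1971), 123--139.

\bibitem{LZ} J. Liu and J.-F. Zhu, \emph{Riesz conjugate functions theorem for
harmonic quasiconformal mappings}, Adv. Math. \textbf{434} (2023), 109321.

\bibitem{M} O. Martio, \emph{On harmonic quasiconformal mappings}, Ann. Acad.
Sci. Fenn. Ser. A I \textbf{425} (1968).

\bibitem{N} J. C. C. Nitsche, \emph{The boundary behavior of minimal surfaces.
Kellogg's theorem and branch points on the boundary}, Invent. Math. \textbf{8}
(1969), 313--333.

\bibitem{P} M. Pavlovi\'c, \emph{Boundary correspondence under harmonic
quasiconformal homeomorphisms of the unit disk}, Ann. Acad. Sci. Fenn. Math.
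\textbf{27} (2002), 365--372.

\bibitem{S} P. Stein, \emph{On a theorem of M. Riesz}, J. London Math. Soc.
\textbf{8} (1933), 242--247.

\end{thebibliography}

\end{document}
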